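# SELLING A STOCK UNDER ARBITRARY MARKOVIAN NOISE

Claude

*Autonomous unpublished manuscript*

We study when to sell a stock, given a fixed cost and a discount rate, if the logarithm of its price is an arbitrary Markov additive process. Without any integrability hypothesis, we express the value function through an expected supremum and show that smooth fit holds exactly at the regular boundary points. Under a uniform integrability condition we prove the converse: the optimal boundary is the only one that satisfies the fit conditions, so no inequality remains to be verified. For noise with finitely many states, we treat every discount rate, including the critical one, and obtain the thresholds by a monotone, superlinearly convergent iteration. For telegraph noise with any number of states, each step of this iteration reduces to linear algebra. This extends the two-state solution of Dalang and Hongler.

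**1. Introduction.** In optimal stopping, the principle of smooth fit usually serves to produce a candidate boundary. One must then check that the candidate value function is superharmonic and dominates the reward. With several unknown thresholds, this check is difficult, and it is not clear that the fit equations have only one solution. When the noise is not diffusive, the principle may also fail.

Dalang and Hongler [11] examined these questions for the problem of maximizing $E(e^{-\rho\tau}(Y_\tau-a))$, where $dY_t=Y_t(\mu+\sigma\xi_t)\,dt$ and $\xi$ is a symmetric Markov chain on $\{\pm1\}$. They found the critical value of $\rho$. Above that value, they solved the problem up to one transcendental equation and showed that smooth fit holds at some thresholds only.

Zhang [23] allowed unequal switching rates, under a side condition, and Guo and Zhang [16] treated a diffusion with two regimes. Models with $n$ regimes have mostly been studied for the put. Jobert and Rogers [18] and Jiang and Pistorius [17] evaluate a given vector of thresholds by matrix Wiener–Hopf factorization. In [17], where volatilities are positive and jumps are of phase type, the optimal vector is shown to satisfy the smooth fit equations. The unknown order of the thresholds is a further obstacle [3]. Boyarchenko and Levendorskiĭ [8] handle Lévy regimes by successive approximations of the whole value function. For a single Lévy process, the solution is due to Mordecki [19], following [12]. Alili and Kyprianou [1] proved in that case that smooth fit is equivalent to regularity, and proposed this as a general rule; see [13] for general sufficient conditions.

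Here we allow any Markovian noise. Theorem 3 gives the value function and an equation that characterizes the boundary, and Proposition 4 gives the size of the kink at each boundary point. Our main result is Theorem 5: *the fit conditions are sufficient for optimality, as well as necessary.* To our knowledge, this is new even for switching diffusions with $n$ regimes.

When the noise has finitely many states, Theorem 6 identifies the critical rate, the value at that rate and the states in which one sells. Theorem 9 produces the thresholds with no root finding and no guess about their order. For telegraph noise with $n$ states, the solution is then essentially explicit (Theorem 11), and it is algebraic when only one state is used for selling (Theorem 12). The iteration and the formulas are established for finite state spaces only.

Representations by expected suprema are due to Bank and El Karoui [4], Bank and Föllmer [5] and El Karoui and Meziou [15]; see also [9]. Under uniform integrability, Theorem 3 is essentially a specialization of their results. We prove it by differentiating with respect to the cost, an idea of Whittle [22], and this also yields the extra term that appears without uniform integrability (compare [6]). The ratio in Section 6 is of the kind that defines the Gittins index, and its iteration is modeled on Dinkelbach's method [14].

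**2. Formulation of the problem.** Let $S$ be a locally compact separable metric space. Under $P_s$, the process $(Y_t,\xi_t)$ takes values in $(0,\infty)\times S$ and starts from $(1,s)$. The noise is $\xi$, and the price of a stock initially worth $y$ is $yY_t$.

We assume that $(yY_t,\xi_t)$ is a Hunt process with infinite lifetime and Borel transition function. Thus its paths are right-continuous with left limits, and it is quasi-left-continuous. Given $\mathcal F_\tau$, on $\{\tau<\infty\}$, the process $(Y_{\tau+t}/Y_\tau,\xi_{\tau+t})$ has law $P_{\xi_\tau}$. Here $(\mathcal F_t)$ is the completed natural filtration.

Examples include $dY_t=Y_tv(\xi_t)\,dt$ with $\xi$ a Markov chain or an Ornstein–Uhlenbeck process, switching Lévy models and stochastic volatility models. A finite horizon is covered by adding time to $\xi$ and freezing the price at the horizon.

Fix $a>0$ and $\rho>0$, and set $N_t=e^{-\rho t}Y_t$. Any quantity that carries a factor $e^{-\rho\tau}$ is taken to be $0$ when $\tau=\infty$.

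PROBLEM A. Determine
$$g(y,s)=\sup_\tau E_s\big[e^{-\rho\tau}(yY_\tau-a)\big],$$
and find an optimal stopping time if there is one.

Let $G_b$ be the value function when the cost is $b>0$, so that $g=G_a$ and $G_b(y,s)=yG_{b/y}(1,s)$. Define
$$w(s)=\sup_\tau E_sN_\tau\ge1,\qquad \beta(s)=\lim_{b\to\infty}G_b(1,s).$$
Clearly,
$$yw(s)-b\le G_b(y,s)\le yw(s).\tag{2.1}$$

Replacing the reward by its positive part does not change $G_b$. By right-continuity and Fatou's lemma, $G_b$ is a limit of value functions on finite time grids, so it is Borel. We use one fact from the general theory: the value function of a continuous nonnegative reward is its smallest $\rho$-excessive majorant ([21], Chapter 3, Theorem 1). Hence, if $w(s)<\infty$, then
$$Z_t=e^{-\rho t}G_b(yY_t,\xi_t)$$
is a nonnegative right-continuous $P_s$-supermartingale ([7], Section II.2).

By (2.1), $g(\cdot,s)$ is infinite if $w(s)=\infty$. Since $Z$ stays finite, such states are never reached from the others. Until Section 5, we discard them.

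The equality $g(y,s)=y-a$ means that
$$y(1-E_sN_\tau)\ge a(1-E_se^{-\rho\tau})\qquad\text{for all }\tau.$$
The right-hand side is nonnegative, so this holds exactly for $y\ge u^*(s)$, for some $u^*(s)\in[a,\infty]$. The function $c^*=a/u^*$ is Borel, and scaling gives
$$G_b(y,s)=y-b\iff yc^*(s)\ge b.\tag{2.2}$$

**3. The value function as an expected supremum.** Let $T$ be an independent exponential time with mean $1/\rho$. For a Borel function $c\ge0$ on $S$, set
$$M^c=\sup_{0\le t<T}Y_tc(\xi_t),\qquad Fc(s)=E_sM^c,\qquad W_c(y,s)=E_s(yM^c-a)^+.$$

We call $c$, and the boundary $u=a/c$, *admissible* if $c$ is bounded and the following hold $P_s$-a.s. for every $s$:

(i) $\limsup_{t\downarrow0}c(\xi_t)\le c(s)$;

(ii) $\limsup_n c(\xi_{\tau_n})\le c(\xi_\tau)$ on $\{\tau<\infty\}$, whenever stopping times $\tau_n$ increase to $\tau$.

Every bounded upper semicontinuous $c\ge0$ is admissible. For an admissible boundary, let
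$$\tau_u(y)=\inf\{t\ge0:yY_t>u(\xi_t)\}.$$
By (i) and the strong Markov property, $yY_\tau c(\xi_\tau)\ge a$ at $\tau=\tau_u(y)$, if this time is finite.

LEMMA 1. (a) *For every stopping time $\tau$, $W_c(y,s)\ge E_s[e^{-\rho\tau}W_c(yY_\tau,\xi_\tau)]$.*

(b) *If $yY_tc(\xi_t)\le a$ for $t<\tau$, and $yY_\tau c(\xi_\tau)\ge a$ on $\{\tau<\infty\}$, then*
$$W_c(y,s)=E_s\big[e^{-\rho\tau}(yY_\tau Fc(\xi_\tau)-a)\big].$$

PROOF. The event $\{\tau<T\}$ has conditional probability $e^{-\rho\tau}$. On this event,
$$\sup_{\tau\le t<T}Y_tc(\xi_t)=Y_\tau M',\tag{3.1}$$
where the conditional law of $M'$ is that of $M^c$ under $P_{\xi_\tau}$. This gives (a). In (b), we have $yM^c\le a$ on $\{T\le\tau\}$, while $yM^c=yY_\tau M'\ge a$ on $\{\tau<T\}$. □

Given $y$ and $b$, write $X_t=e^{-\rho t}(yY_t-b)$ and $D_t=Z_t-X_t\ge0$.

LEMMA 2. *If $\tau_n\uparrow\tau$, then $D_\tau=0$ a.s. on $B=\{\tau<\infty,\ \liminf D_{\tau_n}=0\}$. Moreover, $c^*$ is admissible.*

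PROOF. Let $\mathcal G=\bigvee_n\mathcal F_{\tau_n}$, so that $B\in\mathcal G$. By martingale convergence, optional stopping and quasi-left-continuity,
$$E_s(Z_\tau\mid\mathcal G)\le\liminf Z_{\tau_n}=X_\tau\qquad\text{on }B.$$
Integrating over $B$ gives $E_s(D_\tau;B)\le0$, which is the first assertion.

Now take $y=1$. If $\tau<\infty$ and $\limsup Y_{\tau_n}c^*(\xi_{\tau_n})>b$, then $D_{\tau_n}=0$ infinitely often by (2.2). Hence $Y_\tau c^*(\xi_\tau)\ge b$. Letting $b$ range over the rationals gives (ii). Property (i) follows in the same way from the right-continuity of $D$. □

Let $\tau^b=\inf\{t:yY_tc^*(\xi_t)\ge b\}$. This is the first zero of $D$.

THEOREM 3. (a) *The value function is*
$$g(y,s)=\beta(s)\,y+E_s\big(yM^{c^*}-a\big)^+.\tag{3.2}$$

(b) *The function $c^*$ is the only admissible solution of*
$$\beta+Fc\ge1\ \text{ on }S,\qquad \beta+Fc=1\ \text{ on }\{c>0\}.\tag{3.3}$$

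(c) *An optimal stopping time exists from $(y,s)$ if and only if $\beta(s)=E_s[N_{\tau^a}\beta(\xi_{\tau^a})]$. In that case, $\tau^a$ is optimal.*

PROOF. (a) Fix $y$, $s$ and $b$. On $\{\tau^b<\tau\}$,
$$E_s(X_\tau\mid\mathcal F_{\tau^b})\le Z_{\tau^b}=X_{\tau^b},$$
so $\tau\wedge\tau^b$ is at least as good as $\tau$. We can therefore choose $\tau_n\le\tau^b$ with $E_sX_{\tau_n}\to G_b(y,s)=Z_0$. Then $E_sD_{\tau_n}\to0$, and after passing to a subsequence, $D_{\tau_n}\to0$ a.s.

Let $\theta_j=\inf\{t:D_t\le1/j\}$. Lemma 2 shows that $\theta_j\uparrow\tau^b$. For each $j$, we have $\tau_n\ge\theta_j$ for large $n$. Thus $\tau_n\to\tau^b$ a.s. Using the times $\tau_n$ in the problem with another cost $b'$, we obtain
$$G_{b'}(y,s)\ge G_b(y,s)-(b'-b)E_se^{-\rho\tau^b}.$$
The convex function $b\mapsto G_b(y,s)$ therefore has derivative $-P_s(\tau^b<T)$ for almost every $b$. Since
$$\{yM^{c^*}>b\}\subset\{\tau^b<T\}\subset\{yM^{c^*}\ge b\},$$
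integration over $b\in(a,\infty)$ gives (3.2).

(b) Divide (3.2) by $y$ and let $y\to\infty$. By (2.1),
$$w=\beta+Fc^*.\tag{3.4}$$
We have $w\ge1$, and $w(s)=1$ when $u^*(s)<\infty$. So $c^*$ solves (3.3).

Let $c$ and $c'$ be admissible solutions, and let $\tau=\tau_{a/c}(y)$. On $\{\tau<\infty\}$ we have $c(\xi_\tau)>0$, hence $Fc(\xi_\tau)\le Fc'(\xi_\tau)$. Since $yFc'-a\le W_{c'}(y,\cdot)$, Lemma 1 gives
$$W_c(y,s)\le E_s\big[e^{-\rho\tau}W_{c'}(yY_\tau,\xi_\tau)\big]\le W_{c'}(y,s).$$
By symmetry, $W_c=W_{c^*}<\infty$. Therefore $M^c$ and $M^{c^*}$ have the same law under each $P_s$. Because $T$ can be arbitrarily small, (i) shows that the essential infimum of $M^c$ is $c(s)$. Hence $c=c^*$.

(c) Take $b=a$. Lemma 1(b), (3.2) and (3.3) give
$$g(y,s)-E_sX_{\tau^a}=y\big(\beta(s)-E_s[N_{\tau^a}\beta(\xi_{\tau^a})]\big).$$
If some $\tau$ is optimal, then $D_\tau=0$, so $\tau\ge\tau^a$. Then $\tau^a=\tau\wedge\tau^a$ is optimal as well. □

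**4. Necessity and sufficiency of the fit conditions.** A state $s$ with $u(s)<\infty$ is *regular* for the boundary $u$ if $\tau_u(u(s))=0$, $P_s$-a.s.

PROPOSITION 4. *If $u^*(s)<\infty$ and $\tau=\tau_{u^*}(u^*(s))$, then*
$$\frac{\partial g}{\partial y}(u^*(s)-,s)=1-c^*(s)\big(1-E_se^{-\rho\tau}\big).$$
*In particular, smooth fit holds at $(u^*(s),s)$ if and only if $s$ is regular for $u^*$.*

PROOF. Write $M=M^{c^*}$. By (3.2), the left derivative equals $\beta(s)+E_s(M;M>c^*(s))$. We have $M\ge c^*(s)$ and $\beta(s)+E_sM=1$, so it equals $1-c^*(s)P_s(M=c^*(s))$. Finally, $\{M=c^*(s)\}=\{T\le\tau\}$. □

For the converse, we need the following condition.

ASSUMPTION A. The function $\beta$ vanishes identically.

By dominated convergence, this holds if $E_s\sup_tN_t<\infty$ and $N_t\to0$ a.s., for every $s$. For an admissible $u$ and $\tau=\tau_u(y)$, define
$$g_u(y,s)=E_s\big[e^{-\rho\tau}(yY_\tau-a)\big],\qquad p_z(y,s)=1-E_s\big[e^{-\rho\tau}Y_\tau^z\big],\quad z=0,1.$$
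Then
$$g_u(y,s)-(y-a)=ap_0(y,s)-yp_1(y,s).\tag{4.1}$$

The *fit conditions* are the following.

(F1) If $s$ is regular, then $g_u(y,s)-(y-a)=o(u(s)-y)$ as $y\uparrow u(s)$.

(F2) If $u(s)<\infty$ and $s$ is not regular, then $g_u(y,s)-(y-a)\to0$ as $y\uparrow u(s)$.

(F3) If $u(s)=\infty$, then $\liminf_{y\to\infty}g_u(y,s)/y\ge1$.

THEOREM 5. *Under Assumption A, an admissible boundary $u$ satisfies the fit conditions at every state if and only if $u=u^*$. In that case, $g_u=g$.*

PROOF. Lemma 1(b) and Theorem 3 give $g_{u^*}=g$. Thus $u^*$ satisfies (F1) by Proposition 4, (F2) by convexity of $g(\cdot,s)$, and (F3) by (2.1).

Conversely, suppose that $u=a/c$ satisfies the fit conditions. Set $L_t=Y_tc(\xi_t)$ and fix $0<\eta<1/3$. For a stopping time $\tau$, define
$$m_s(\tau)=E_s(M^c;T\le\tau),\qquad \Delta_s(\tau)=m_s(\tau)-1+E_sN_\tau,$$
$$H_s(\tau)=3m_s(\tau)+E_s[N_\tau c(\xi_\tau)]-c(s).$$
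Our aim is to prove the inequality $|\Delta_s|\le\eta H_s$ at $\tau=\infty$.

*Step 1: a short passage.* Suppose that $c(s)>0$. For $0<\varepsilon\le1$, let $y=u(s)/(1+\varepsilon)$ and
$$\tau_\varepsilon=\tau_u(y)=\inf\{t:L_t>(1+\varepsilon)L_0\}.$$
Write $p_z=p_z(y,s)$. Then
$$c(s)p_0\le m_s(\tau_\varepsilon)\le(1+\varepsilon)c(s)p_0.$$
If $s$ is not regular, then $p_0\ge p_0(u(s),s)>0$. Hence, in both cases (F1) and (F2), identity (4.1) gives
$$(1+\varepsilon)c(s)p_0-p_1=o(p_0+\varepsilon)\qquad\text{as }\varepsilon\downarrow0.$$
Therefore $\Delta_s(\tau_\varepsilon)=o(p_0+\varepsilon)$. On the other hand,
$$H_s(\tau_\varepsilon)\ge c(s)\big[3p_0+(1+\varepsilon)(1-p_0)-1\big]\ge c(s)(p_0+\varepsilon).$$
It follows that
$$|\Delta_s(\tau_\varepsilon)|\le\eta H_s(\tau_\varepsilon)\qquad\text{for all small }\varepsilon.\tag{4.2}$$

*Step 2: a maximal stopping time.* Fix $s$ with $c(s)>0$. Let $\mathcal T$ be the class of stopping times $\tau$ such that
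$$L_\tau=\sup_{t\le\tau}L_t\ \text{ a.s. on }\{\tau<\infty\},\qquad m_s(\tau)<\infty,\qquad|\Delta_s(\tau)|\le\eta H_s(\tau).$$
This class contains $0$. Its members satisfy $(1-3\eta)m_s(\tau)\le1+\eta\|c\|_\infty w(s)$.

We check that $\mathcal T$ is closed under increasing limits $\tau_n\uparrow\tau$. The first condition passes to the limit by (ii). Monotone convergence gives $m_s(\tau_n)\to m_s(\tau)<\infty$. Next, split
$$N_{\tau_n}=e^{-\rho\tau_n}(Y_{\tau_n}\wedge b)+e^{-\rho\tau_n}(Y_{\tau_n}-b)^+.$$
The first term is bounded and converges a.s. to its value at $\tau$. The second has mean at most $G_b(1,s)$, which tends to $0$ as $b\to\infty$ by Assumption A. Hence $N_{\tau_n}\to N_\tau$ in $L^1$. Together with (ii), this yields
$$\Delta_s(\tau_n)\to\Delta_s(\tau),\qquad\limsup H_s(\tau_n)\le H_s(\tau).$$
So $\tau\in\mathcal T$.

Starting from $\tau_0=0$, choose $\tau_{n+1}\ge\tau_n$ in $\mathcal T$ such that $E_se^{-\rho\tau_{n+1}}$ is within $2^{-n}$ of its infimum over all such choices. The limit $\tau$ belongs to $\mathcal T$, and any member of $\mathcal T$ that dominates $\tau$ equals it a.s.

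*Step 3: this time is infinite.* Suppose that $P_s(\tau<\infty)>0$. On $\{\tau<\infty\}$ we have $L_\tau\ge c(s)$, so $c(\xi_\tau)>0$. By Step 1, there is a rational $\varepsilon\in(0,1]$ for which the event
$$B=\{\tau<\infty\text{ and (4.2) holds for this }\varepsilon\text{ at the state }\xi_\tau\}\in\mathcal F_\tau$$
has positive probability. Set
$$\tau'=\inf\{t\ge\tau:L_t>(1+\varepsilon)L_\tau\}\ \text{ on }B,\qquad\tau'=\tau\ \text{ elsewhere}.$$
By (i), $\tau'>\tau$ on $B$, and $L_{\tau'}=\sup_{t\le\tau'}L_t$ on $\{\tau'<\infty\}$. On $\{\tau<T\}$, the supremum in (3.1) equals $M^c$. The strong Markov property therefore gives
$$m_s(\tau')=m_s(\tau)+E_s\big[N_\tau\,m_{\xi_\tau}(\tau_\varepsilon);B\big]<\infty,$$
and the same identity holds with $\Delta$ or $H$ in place of $m$. By (4.2), $\tau'\in\mathcal T$. This contradicts maximality.

*Step 4: conclusion.* Since $\infty\in\mathcal T$, we have $Fc(s)<\infty$ and $|Fc(s)-1|\le3\eta Fc(s)$. As $\eta$ is arbitrary, $Fc=1$ on $\{c>0\}$. Lemma 1(b) now gives $g_u=W_c\le yFc$, so (F3) implies $Fc\ge1$ on $\{c=0\}$. By Theorem 3(b), $c=c^*$. □

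**5. Finitely many states: the critical rate and the selling states.** From now on, $\xi$ is an irreducible chain on $S=\{1,\dots,n\}$, with generator $Q$ and $q_i=-Q_{ii}$. While $\xi=i$, the process $\log Y$ evolves as an arbitrary Lévy process $U^i$. At a transition from $i$ to $j$, it makes an independent jump distributed as $U^{ij}$. This is the general form of a Markov additive process with finitely many states ([2], Section XI.2). Set
$$\Psi_{ii}=\log Ee^{U^i_1}-q_i,\qquad\Psi_{ij}=Q_{ij}Ee^{U^{ij}}\quad(j\ne i).$$
If an entry of $\Psi$ is infinite, then $w$ is infinite at some state, hence everywhere by irreducibility. We exclude this case. Then
$$E_i[Y_tf(\xi_t)]=(e^{t\Psi}f)_i.$$
Let $\rho_c$ be the Perron–Frobenius eigenvalue of $\Psi$. Let $h$ be its positive eigenvector, normalized by $\min h=1$, and let $K=\rho I-\Psi$.

THEOREM 6. (a) *If $\rho<\rho_c$, then $g\equiv\infty$.*

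(b) *If $\rho=\rho_c$, then $g(y,i)=yh_i$, and no stopping time is optimal.*

(c) *If $\rho>\rho_c$, then $g$ is finite and Assumption A holds. The vector $w$ is the unique solution of*
$$w_i\ge1,\qquad(Kw)_i\ge0,\qquad(w_i-1)(Kw)_i=0,\qquad i\in S.\tag{5.1}$$
*The threshold $u_i^*$ is finite exactly when $i$ belongs to the nonempty set $S_*=\{i:(Kw)_i>0\}$.*

PROOF. The process $e^{-\rho_ct}Y_th(\xi_t)$ is a martingale. Part (a) follows, since then $E_iN_t\to\infty$.

(b) Optional stopping gives $E_iN_\tau\le h_i$. Under the change of measure defined by the martingale, $\xi$ is an irreducible chain with rates $\Psi_{ij}h_j/h_i$. So the first time $\tau$ after $t$ at which $h(\xi)=1$ satisfies $E_iN_\tau=h_i$. Its reward is at least $yh_i-ae^{-\rho t}$, whence $g(y,i)=yh_i$. A stopping time that is finite with positive probability pays a positive expected cost, and $\tau\equiv\infty$ earns $0$. Neither is optimal.

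(c) Here $K^{-1}=\int_0^\infty e^{-tK}dt$. By the strong Markov property, for every vector $f$ and every $\tau\le\infty$,
$$f_i-E_i[N_\tau f(\xi_\tau)]=E_i\int_0^\tau N_t(Kf)(\xi_t)\,dt.\tag{5.2}$$
Taking $f=h$ shows that $w\le h$. If $\theta_b$ is the first time that $Y$ exceeds $b$, it also shows that
$$G_b(1,i)\le\sup_\tau E_i[N_\tau h(\xi_\tau);\tau\ge\theta_b]\le E_i\int_{\theta_b}^\infty N_t(Kh)(\xi_t)\,dt.$$
The right-hand side tends to $0$ as $b\to\infty$. Thus $\beta=0$, and $w=Fc^*$ by (3.4).

Let $c\ge0$ be such that $Fc$ is finite, and let $J$ be the first jump time of $\xi$. By (3.1), the difference $Fc(i)-E_i[N_JFc(\xi_J)]$ is zero if $c_i=0$. It is at least $c_iP_i(T\le J)>0$ otherwise. So (5.2) gives
$$(KFc)_i\ge0,\quad\text{with equality if and only if }c_i=0.\tag{5.3}$$
For $c=c^*$, this proves (5.1) and identifies $S_*$. This set is nonempty because $K$ is invertible.

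Finally, let $f$ be any solution of (5.1). By (5.2), $E_iN_\tau\le f_i$, with equality at the first entrance of $\xi$ into $\{Kf>0\}$. Hence $f=w$. □

Since $K$ is a nonsingular M-matrix, (5.1) is solved by at most $n$ linear systems ([10], Chapter 4). Thus $S_*$ is known before any threshold is computed. Part (b) shows that Assumption A cannot be removed from Theorem 5: at the critical rate, $u^*\equiv\infty$ and $g_{u^*}=0$.

For the rest of the paper, $\rho>\rho_c$. A vector $u\in(0,\infty)^{S_*}$ is extended by $u_i=\infty$ off $S_*$, and $c=a/u$. Since $c$ is at most a multiple of $c^*$, the vector $Fc$ is finite.

COROLLARY 7. *Impose smooth fit* (F1) *at those $i\in S_*$ for which $U^i$ enters $(0,\infty)$ immediately, and continuous fit* (F2) *at the other $i\in S_*$. These equations have exactly one solution in $(0,\infty)^{S_*}$, namely $u^*$.*

PROOF. Every $u$ is admissible. The chain holds in each state for a positive time, so $i$ is regular exactly when $U^i$ enters $(0,\infty)$ immediately. As $y\to\infty$, the time $\tau_u(y)$ eventually equals the entrance time $\tau$ of $\xi$ into $S_*$. By Fatou's lemma, $\liminf g_u(y,i)/y\ge E_iN_\tau=w_i\ge1$. So (F3) always holds, and Theorem 5 applies. □

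**6. An iteration for the thresholds.** For $u\in(0,\infty)^{S_*}$ and $i\in S_*$, define
$$\Gamma_i(u)=a\liminf_{y\uparrow u_i}\frac{p_0(y,i)}{p_1(y,i)}.$$
For $y<u_i$ and $\tau=\tau_u(y)$, we use the linear form
$$\Lambda f=\frac{f_i-E_i[N_\tau f(\xi_\tau)]}{p_0(y,i)},\qquad f\in\mathbb R^S.$$
It depends only on the restriction of $f$ to $S_*$. In particular, $\Lambda w=p_1/p_0$.

LEMMA 8. (a) *If $c'\ge0$ vanishes off $S_*$, then $\Lambda Fc'\ge c_i'$. Moreover, $\Lambda Fc\le a/y$.*

(b) *We have $p_1\ge c_i^*p_0>0$, and therefore $\Gamma_i(u)\le u_i^*$.*

(c) *If $i$ maximizes $Fc$ over $S_*$, then $\Gamma_i(u)\ge u_iFc(i)$.*

(d) *If $Kf=0$ off $S_*$, then $|\Lambda f|\le C_0\|f\|\Lambda w$, where $C_0$ depends only on $K$.*

PROOF. By (3.1), $p_0\Lambda Fc'\ge E_i(M^{c'};T\le\tau)\ge c_i'p_0$. For $c'=c$, the first inequality is an equality, and $M^c\le a/y$ on $\{T\le\tau\}$. This proves (a). Taking $c'=c^*$ gives (b).

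For (c), the vector $Fc-Fc(i)w$ is nonpositive on $S_*$ and vanishes at $i$. Its image under $\Lambda$ is therefore nonnegative, so $Fc(i)\Lambda w\le\Lambda Fc\le a/y$.

For (d), note that $Kw>0$ on $S_*$. Hence $|Kf|\le C_0\|f\|Kw$, and we apply (5.2). □

THEOREM 9. *Set $u^{(0)}_i=a$ for $i\in S_*$, and*
$$u^{(k+1)}=\max\big(u^{(k)},\Gamma(u^{(k)})\big)\qquad\text{coordinatewise}.$$
*Then $u^{(k)}\uparrow u^*$. The error $e_k=\sum_{i\in S_*}\log(u_i^*/u_i^{(k)})$ satisfies*
$$e_{k+1}\le\Big(1-\frac{\theta}{|S_*|}\Big)e_k,\qquad\text{where }\theta=\min_{i\in S_*}\frac{\rho\,c_i^*}{\rho+q_i},\tag{6.1}$$
*and $e_{k+1}=o(e_k)$. Furthermore, $u^*$ is the only fixed point of $\Gamma$.*

PROOF. By Lemma 8(b), the sequence increases and stays below $u^*$. Let $u=u^{(k)}$, so that $c\ge c^*$. Under $P_j$, we have $M^c\ge M^{c^*}$, and the difference is at least $c_j-c_j^*$ on $\{T\le J\}$. For $j\in S_*$, it follows that
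$$Fc(j)\ge1+\frac{\rho(c_j-c_j^*)}{\rho+q_j}\ge1+\theta\Big(\frac{u_j^*}{u_j}-1\Big)\ge\Big(\frac{u_j^*}{u_j}\Big)^\theta.$$
The last step uses $0<\theta\le1$. By Lemma 8(c), some $\log u_i$ increases by at least $\theta e_k/|S_*|$. This is (6.1).

The same argument applies to any starting vector below $u^*$. A fixed point of $\Gamma$ is such a vector by Lemma 8(b), so it equals $u^*$. Conversely, $Fc^*=1$ on $S_*$, so parts (b) and (c) of the lemma give $\Gamma(u^*)=u^*$.

To prove superlinear convergence, set
$$\delta=Fc^*-2Fc+F(2c-c^*).$$
Each component of $F$ is a finite convex function on $(0,\infty)^{S_*}$. Its difference quotients at $c^*$ decrease to the directional derivative, uniformly over unit directions by Dini's theorem. Hence $\|\delta\|=o(\|c-c^*\|)$.

By (5.3), $K\delta=0$ off $S_*$. Parts (a) and (d) of Lemma 8 give
$$C_0\|\delta\|\Lambda w\ge\Lambda\delta\ge\Lambda w-2a/y+2c_i-c_i^*.$$
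Letting $y\uparrow u_i$, we obtain $\Gamma_i(u)\ge(1-C_0\|\delta\|)u_i^*$ for every $i\in S_*$. Thus $e_{k+1}=o(e_k)$. □

**7. Explicit formulas for telegraph noise with $n$ states.** We now take
$$dY_t=Y_tv_{\xi_t}\,dt,$$
with arbitrary real numbers $v_1,\dots,v_n$. Let $V=\operatorname{diag}(v_i)$ and $K(z)=\rho I-Q-zV$, so that $\Psi=Q+V$ and $K=K(1)$. A subscript $C\subset S$ denotes the corresponding principal submatrix.

The polynomial $\det K_C(z)$ has no root with $0\le\operatorname{Re}z\le1$. Indeed, for such $z$, the Feynman–Kac formula and the bound $|Y_t^z|\le1+Y_t$ show that $e^{-tK_C(z)}$ is integrable in $t$.

Fix $u$, put $x_i=\log u_i$, and for $z=0,1$ define
$$\varphi_z(x,i)=e^{zx}\big(1-p_z(e^x,i)\big).$$
The finite $x_i$ cut the real line into open intervals. To each such interval $I$, associate the set $C=\{i:x_i\ge\sup I\}$.

PROPOSITION 10. *On each interval $I$, we have $\varphi_z(x,i)=e^{zx}$ for $i\notin C$, and*
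$$(\varphi_z(x,i))_{i\in C}=e^{zx}K_C(z)^{-1}Q_{C,S\setminus C}\mathbf 1+\psi_I(x),\qquad V_C\psi_I'=K_C(0)\psi_I.\tag{7.1}$$
*The functions $\psi_I$ are uniquely determined by the following linear conditions.*

(a) *If $v_i\ne0$, then $\varphi_z(\cdot,i)$ is continuous at each $x_j<x_i$. If $v_i>0$ and $x_i<\infty$, it is also continuous at $x_i$.*

(b) *On the first interval, $\psi_I\to0$ at $-\infty$. On the last, $\psi_I\to0$ at $+\infty$.*

If no $v_i$ vanishes, then $\psi_I(x)=\exp(xV_C^{-1}K_C(0))\gamma_I$ for a constant vector $\gamma_I$. Otherwise, the rows with $v_i=0$ are algebraic, and they eliminate the corresponding coordinates. In both cases, $\psi_I$ is an exponential polynomial whose exponents are roots of $\det K_C$, and (a) and (b) form a finite linear system for its coefficients.

PROOF. Let $x<x_i$. Set $t_*=(x_i-x)/v_i$ if $v_i>0$, and $t_*=\infty$ otherwise. Conditioning on the first jump of $\xi$ gives
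$$\varphi_z(x,i)=\int_0^{t_*}e^{-(\rho+q_i)t}\sum_{j\ne i}Q_{ij}\varphi_z(x+v_it,j)\,dt+e^{-(\rho+q_i)t_*+zx_i},$$
where the last term is absent if $t_*=\infty$. This implies (a). It also implies that, on $I$ and for $i\in C$,
$$v_i\partial_x\varphi_z(x,i)+\sum_jQ_{ij}\varphi_z(x,j)=\rho\varphi_z(x,i).\tag{7.2}$$
The general solution of (7.2) is (7.1). Since $0\le\varphi_z(x,i)\le w_ie^{zx}$, and no exponent lies in the strip $0\le\operatorname{Re}z\le1$, we obtain (b).

Let $\phi$ be the difference of two solutions. It is bounded, satisfies (7.2) and (a), and vanishes for $x>x_i$. Start from a point $x$ different from all the $x_j$, and let $\tau=\tau_u(e^x)$. By Dynkin's formula, $e^{-\rho t}\phi(x+\log Y_t,\xi_t)$, stopped at $\tau$, is a bounded martingale. At time $\tau$, the process has a.s. either reached $x_i$ in a state with $v_i>0$, or jumped to a state whose threshold it exceeds. In both cases $\phi$ vanishes there. Hence $\phi=0$. □

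THEOREM 11. *With $p_z$ given by Proposition 10, we have, for $i\in S_*$,*
$$\Gamma_i(u)=\begin{cases}a\,\dfrac{p_0(u_i-,i)}{p_1(u_i-,i)},&v_i\le0,\\[3ex] a\,\dfrac{\rho+\sum_{j\ne i}Q_{ij}\,p_0(u_i-,j)}{\rho-v_i+\sum_{j\ne i}Q_{ij}\,p_1(u_i-,j)},&v_i>0.\end{cases}\tag{7.3}$$
*The optimal thresholds form the only solution of $\Gamma(u)=u$, and for $u=u^*$,*
$$g(e^x,i)=\varphi_1(x,i)-a\varphi_0(x,i).$$
*Smooth fit holds at $u_i^*$ if and only if $v_i>0$. If the finite optimal thresholds are distinct, then the iteration of Theorem 9 satisfies $e_{k+1}=O(e_k^2)$.*

PROOF. If $v_i\le0$, then $p_0(u_i-,i)\ge\rho/(\rho+q_i)$, and $p_1(u_i-,i)>0$ by Lemma 8(b). This gives the first formula.

If $v_i>0$, then $p_z(u_i-,i)=0$. Equation (7.2) shows that, as $x\uparrow x_i$,
$$-v_i\,\partial_xp_z(e^x,i)\to\rho-zv_i+\sum_{j\ne i}Q_{ij}\,p_z(u_i-,j).$$
This limit is positive for $z=0$, hence also for $z=1$ by Lemma 8(b). L'Hôpital's rule gives the second formula. The assertions on $u^*$, $g$ and smooth fit now follow from Theorems 9 and 5 and Proposition 4.

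Near a vector with distinct coordinates, the linear system of Proposition 10 has analytic coefficients and a unique solution. So $\Gamma$ is analytic there. Each $\Gamma_i$ attains its maximum $u_i^*$ at $u^*$, so its gradient vanishes at that point. This gives the last assertion. □

When there is only one selling state, no iteration is needed. This case occurs for $\rho$ slightly above $\rho_c>0$ whenever $h$ has a unique minimum, because $w\uparrow h$ as $\rho\downarrow\rho_c$.

THEOREM 12. *If $S_*=\{l\}$, then*
$$u_l^*=a\prod_\Omega\frac{\Omega}{\Omega-1}\prod_\omega\frac{\omega-1}{\omega},\tag{7.4}$$
*where $\Omega$ and $\omega$ range, with multiplicity, over the roots with positive real part of $\det K(z)$ and $\det K_{S\setminus\{l\}}(z)$, respectively.*

PROOF. By (3.3), $u_l^*=aE_lR$, where $R=\sup\{Y_t:t<T,\ \xi_t=l\}$. Observe $\log Y$ only while $\xi=l$, and only before $T$. This gives a Lévy process killed at an independent exponential time, whose supremum is $\log R$. For imaginary $z$, the transform of its position just before killing is proportional to
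$$E_l\int_0^\infty e^{-\rho t}Y_t^z\mathbf 1_{\{\xi_t=l\}}\,dt=(K(z)^{-1})_{ll}=\frac{\det K_{S\setminus\{l\}}(z)}{\det K(z)}.$$
By the Wiener–Hopf factorization ([20], Section 45), this transform equals $\Phi_+(z)\Phi_-(z)$. Here $\Phi_+(z)=E_lR^z$, $\Phi_-$ is the transform of the infimum, and both laws are infinitely divisible. Consequently, $\Phi_+$ is finite and nonzero on $\operatorname{Re}z\le0$, and so is $\Phi_-$ on $\operatorname{Re}z\ge0$.

For $x>0$, the tail $P_l(\log R>x)=\varphi_0(x_l-x,l)$ is an exponential polynomial by (7.1). So $\Phi_+$ is rational, and then $\Phi_-$ is rational too. The zeros and poles of $\Phi_+$ are therefore exactly those of the quotient of determinants in $\operatorname{Re}z>0$. Since $\Phi_+(0)=1$,
$$\Phi_+(z)=\prod_\Omega\frac{\Omega}{\Omega-z}\prod_\omega\frac{\omega-z}{\omega}.$$
As $E_lR<\infty$, this identity extends to $z=1$. □

REMARK 13. In the model of [11], with switching rate $\lambda$, we have $\rho_c=\mu-\lambda+\sqrt{\sigma^2+\lambda^2}$. At the critical rate, which is not solved there, Theorem 6 gives
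$$g(y,-1)=y,\qquad g(y,+1)=y\,\frac{\sigma+\sqrt{\sigma^2+\lambda^2}}{\lambda}.$$
For $\rho_c<\rho\le\mu+\sigma$, we have $S_*=\{-1\}$, and (7.4) becomes
$$u_-^*=a\,\frac{\lambda+\rho-\mu-\sigma}{\lambda+\rho}\prod_\Omega\frac{\Omega}{\Omega-1}.$$
This formula gives the threshold in both Theorems 10 and 14 of [11], and also covers the omitted case $\mu=\sigma$. For $\rho>\mu+\sigma$, both states belong to $S_*$, and the fit equations are those of Theorems 13 and 16 of [11].

REMARK 14. By Corollary 7, the side condition under which optimality is verified in [23] can be dropped. In Example 2 of that paper, $(v_-,v_+)=(-0.03,0.07)$, both switching rates equal $1$, and $\rho=0.1$. In units of $a$, the iterates $(u_-,u_+)$ are
$$(1,\,1),\qquad(1,\,1.3326),\qquad(1.2459,\,3.3333),\qquad(1.2478,\,3.3333).$$
The last pair agrees with the thresholds reported there.
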